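# Collective additive tree spanners with doubly logarithmic surplus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dragan and Abu-Ata proved that an $n$-vertex graph of tree-breadth $\rho$ has $\log_2 n$ spanning trees that collectively preserve all distances up to an additive error $O(\rho\log n)$. We reduce the error to $O(\rho\log\log n)$ with the same number of trees, and show that error $\Omega(\rho\log\log n/\log\log\log n)$ is necessary. More generally, we determine the trade-off between the number of trees and the error up to a factor $O(\log\log\log n)$, and up to a constant factor for at most $\log n/\log\log n$ trees. For graphs of $k$-tree-breadth $\rho$ with $k$ fixed, we obtain error $\rho\cdot\mathrm{poly}(\log\log n)$ with $(1+o(1))k\log_2 n$ trees.

## 1. Introduction

Graphs are finite and unweighted, logarithms are binary, $n$ is sufficiently large, and $\rho\ge1$ is an integer. A **$(\mu,r)$-system** of a connected graph $G$ is a family of at most $\mu$ spanning trees such that every pair $x,y$ satisfies $d_S(x,y)\le d_G(x,y)+r$ in some tree $S$ of the family. The integer $r$ is the *surplus*.

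The *$k$-tree-breadth* $\mathrm{tb}_k(G)$ is the least $\rho$ such that $G$ has a tree-decomposition in which every bag is covered by $k$ balls of $G$ of radius $\rho$. The *tree-breadth* is $\mathrm{tb}=\mathrm{tb}_1$.

### Previous results

- Dragan and Abu-Ata [3] constructed a $(\log n,\ 2\rho\log n)$-system when $\mathrm{tb}(G)\le\rho$, and a $(k(1+\log n),\ 2\rho(1+\log n))$-system when $\mathrm{tb}_k(G)\le\rho$.
- For $k=1$, Bendele and Rautenbach [1] obtained surplus $O(\rho\log n)$ with a single tree.
- For graphs without induced cycles longer than $c$, Dragan, Yan and Lomonosov [4] obtained $\log n$ trees with surplus at most $c$. Their method needs a hereditary class, and bounded tree-breadth is not hereditary.
- Corneil, Dragan, Köhler and Xiang [2] showed that a constant number of trees cannot achieve constant surplus on certain outerplanar graphs. These graphs have bounded tree-breadth.

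To my knowledge, no surplus $o(\rho\log n)$ was known with polylogarithmically many trees, even for $k=1$.

### New results

Put
$$\lambda=\log\Big(4+\frac{\log n}{\log 2\mu}\Big).$$

**Theorem 1.** For every integer $\mu\ge1$, every connected $n$-vertex graph $G$ with $\mathrm{tb}(G)\le\rho$ has a $(\mu,r)$-system with
$$r=O\Big(\rho\Big(\frac{\log n}{\mu}+\lambda\Big)\Big).$$
It can be found from $G$ and $\mu$ in expected polynomial time. In particular, $\log n$ trees achieve surplus $O(\rho\log\log n)$.

**Theorem 2.** There is a constant $\gamma>0$ such that, whenever $2\le\rho\le\sqrt n$ and $1\le\mu\le n^\gamma$, there is a connected graph with at most $n$ vertices and tree-breadth at most $\rho$ in which every $(\mu,r)$-system has
$$r=\Omega\Big(\rho\Big(\frac{\log n}{\mu}+\frac{\lambda}{\log\lambda}\Big)\Big).$$

Thus Theorem 1 is optimal for $\mu\le\log n/\log\log n$. For larger $\mu$ a factor $O(\log\lambda)=O(\log\log\log n)$ remains open. Theorem 2 also shows that, in contrast to [4], even $n^{o(1)}$ trees cannot achieve surplus $O(\rho)$.

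**Theorem 3.** Fix $k$. Every connected $n$-vertex graph $G$ with $\mathrm{tb}_k(G)\le\rho$ has a system of $(1+o(1))k\log n$ trees with surplus $\rho(\log\log n)^{O(k^2)}$. It can be found in expected polynomial time given the decomposition. From $G$ alone, one can find in expected polynomial time a system of $(1+o(1))k^2\log n$ trees with surplus $\rho(\log\log n)^{O(k^4)}$.

For $k\ge2$, $\Omega(\log n)$ trees are necessary (Section 6).

A graph with a multiplicative $t$-spanner of tree-width $k-1$ has $\mathrm{tb}_k\le\lceil t/2\rceil$, and a graph with a tree $t$-spanner has $\mathrm{tb}\le\lceil t/2\rceil$; see [3]. So the surplus $O(t\log n)$ in the algorithmic applications of [3] improves to $t\cdot\mathrm{poly}(\log\log n)$ and $O(t\log\log n)$ respectively, with $O_k(\log n)$ trees. Our algorithms are Las Vegas, whereas those of [3] are deterministic.

### Method

The short paths that connect a bag may leave the part of the graph currently being processed, and then conflict with the paths chosen for other bags. We resolve these conflicts by growing many disjoint shallow trees down the decomposition and letting them compete. Each round adds $O(\rho)$ to their height and replaces the number of trees meeting a bag by its square root. After about $\log\log n$ rounds, one tree is left.

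A single round uses the exponential shifts of Miller, Peng and Xu [6]. The induction on $k$ is related to the constructions of cores in [5, 7].

## 2. Tools

Every forest in a connected graph extends to a spanning tree, so it suffices to construct forests. Write $X^{+r}$ for the set of vertices within distance $r$ of $X$.

A tree-decomposition has a rooted tree $T$ and bags $X_t$. Let $V_t$ be the union of the bags of $t$ and its descendants. We use two standard facts.

- The nodes whose bags meet a given connected set form a subtree.
- A subtree of $T$ is a tree-decomposition of the graph induced by the union $Y$ of its bags. Each component of $G-Y$ has all its neighbours in one of those bags.

### Cells

A **$(k,D)$-decomposition**, where $D\ge1$, is a tree-decomposition in which each bag is the union of at most $k$ specified sets, called *cells*. Each cell must induce a connected graph of diameter at most $D$. Cells may overlap.

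**Lemma 4.** A connected $n$-vertex graph with $\mathrm{tb}_k(G)\le\rho$ has a $(k,4\rho)$-decomposition with at most $n$ nodes in which adjacent bags intersect.

*Proof.* Replace each $X_t$ by $X_t^{+\rho}$. This is a tree-decomposition, because $v\in X_t^{+\rho}$ exactly when $X_t$ meets the connected set $\{v\}^{+\rho}$.

For each covering ball $\{c\}^{+\rho}$ that meets $X_t$, take the cell $(X_t\cap\{c\}^{+\rho})^{+\rho}$. It induces a graph of radius at most $2\rho$ about $c$.

Finally, repeatedly merge a bag into a neighbouring bag that contains it. At most $n$ nodes remain, and adjacent bags intersect because $G$ is connected. ∎

### Leaders

Suppose some nodes of $T$, including the root, are declared *leaders*. The *generation* of a leader is the number of leaders strictly above it. For a leader $s$, let $\tau(s)$ be the set of nodes whose nearest leader strictly above is $s$. This set includes the next leaders below $s$. Put
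$$W_s=\Big(\bigcup_{t\in\tau(s)}X_t\Big)\setminus X_s .$$
A vertex lies in $W_s$ exactly when the highest node containing it lies in $\tau(s)$. Hence the sets $W_s$ partition the vertices outside the root bag.

### One round of competition

**Lemma 5.** Let $F$ be a rooted forest in $G$, and let $A\subseteq V(F)$ meet exactly $N\ge1$ of its trees. Let $W$ be disjoint from $V(F)$. Suppose every vertex of $W$ has a path of length at most $r$ to a vertex of $A$, with all other vertices in $W$.

For $0<\theta\le1$, one can randomly extend the trees of $F$ to cover $W$ so that:

1. every vertex of $W$ hangs at most $r+12D/\theta$ edges below a vertex of $A$;
2. if $K\subseteq W$ induces a connected graph of diameter at most $D$, then the number $N_K$ of trees meeting $K$ satisfies
$$\mathbb E N_K\le N^\theta,\qquad \Pr[N_K=1]\ge \tfrac12N^{-\theta}.$$

*Proof.* For $N=1$, use breadth-first search. Let $N\ge2$, and let $A_1,\dots,A_N$ be the intersections of $A$ with the trees. For $v\in W$, let $d_i(v)\le\infty$ be the length of a shortest path from $v$ to $A_i$ with all other vertices in $W$.

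Draw independent exponential variables $\delta_1,\dots,\delta_N$ of rate $\theta\ln N/(4D)$, and condition on the event $\mathcal E$ that all are at most $12D/\theta$. Before conditioning, $\mathcal E$ fails with probability at most $N\cdot N^{-3}\le1/4$.

Each $v\in W$ chooses the index $i$ minimizing $d_i(v)-\delta_i$, which is almost surely unique. Its parent is the next vertex $u$ on a corresponding shortest path. If $u\in W$, then $d_i(u)=d_i(v)-1$ and $d_j(u)\ge d_j(v)-1$ for all $j$, so $u$ also chooses $i$. This defines an extension of $F$. It satisfies (1), because $d_i(v)\le r+\delta_i$.

For (2), fix $z\in K$ and consider the indices with $d_i(z)<\infty$. Put $f_i=d_i(z)-\delta_i$ and $m_i=\min_{j\ne i}f_j$. Let $\nu$ count the indices with $f_i\le m_i+2D$. Each $d_i$ varies by at most $D$ on $K$, so $1\le N_K\le\nu$.

First work without conditioning on $\mathcal E$. For every real $x$,
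$$\Pr[\delta_i>x+2D]\ge N^{-\theta/2}\Pr[\delta_i>x].$$
Apply this with the other shifts fixed, and use $\sum_i\Pr[f_i<m_i]=1$. We obtain
$$\mathbb E\nu\le N^{\theta/2},\qquad \Pr[\nu=1]=\sum_i\Pr[f_i<m_i-2D]\ge N^{-\theta/2}.$$
Therefore
$$\mathbb E[\nu-1\mid\mathcal E]\le\tfrac43(N^{\theta/2}-1)\le N^\theta-1$$
and $\Pr[\nu=1\mid\mathcal E]\ge N^{-\theta/2}-N^{-2}\ge\frac12N^{-\theta}$. ∎

### Scheduling

Consider a rooted tree of *tasks* with at most $n$ leaves and at most $h$ tasks on each root-to-leaf path. A *trial* attempts every unfinished task whose proper ancestors are all finished. The attempted tasks are pairwise incomparable.

**Lemma 6.** Suppose each attempted task is finished with probability at least $p=1-\varepsilon$, conditionally on all earlier trials. With probability at least $1/2$, all tasks are finished after

- (a) $h+f$ trials, provided $2^{h+f}\varepsilon^f\le1/(2n)$;
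- (b) $O((h+\log n)/p)$ trials.

*Proof.* On an unfinished root-to-leaf path, each trial attempts exactly one task. If the path is unfinished after $h+f$ trials, then at least $f$ of these attempts failed. This has probability at most $2^{h+f}\varepsilon^f$.

For (b), compare the successes on the path with a binomial variable and apply the Chernoff bound. In both cases, finish with a union bound over the paths. ∎

## 3. Proof of Theorem 1

We first show that a bag is likely to be captured by one shallow tree.

**Proposition 7.** Let $G$ have at most $n$ vertices and a $(1,D)$-decomposition in which adjacent bags intersect. Let $j\ge1$ and $\eta=n^{2^{-j}}$. There are two random rooted spanning forests of height $O(jD)$ such that each given bag lies in a single tree of one of them with probability at least $\max\{2-\eta,\ 1/(2\eta)\}$.

*Proof.* Choose leaders from the top down. A non-root node is a leader if its bag is disjoint from the bag of the nearest leader strictly above it. Thus $X_u\subseteq W_s$ for every leader $u\in\tau(s)$.

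If $t\in\tau(s)$, then the bag of the parent of $t$ meets both $X_t$ and $X_s$. So every vertex of $W_s$ has a path of length at most $2D$ to $X_s$ through $W_s$.

For each $o\in\{0,j+1\}$ we build one forest. Start with a breadth-first tree of the root bag, and process the leaders $s$ from the top down.

- If the generation of $s$ is congruent to $o$ modulo $2(j+1)$, *restart*: make every vertex of $W_s$ the root of a new tree.
- Otherwise apply Lemma 5 with $A=X_s$, $W=W_s$ and $\theta=1/2$.

Between restarts, the depth grows by at most $26D$ per generation. So the height is $O(jD)$.

The root bag always lies in one tree. Let $t\in\tau(s)$, where $s$ has generation $g$. In one of the two forests, none of the generations $g-j,\dots,g$ restarts. Consider that forest, and let $N_u$ be the number of its trees meeting $X_u$. If $N_s=1$, then $X_s\cup W_s\supseteq X_t$ lies in one tree.

If $g\le j$, then $N_s=1$ surely. Otherwise let $s_0,\dots,s_j=s$ be the last $j+1$ leaders on the path to $s$. Starting from $N_{s_0}\le n$, Lemma 5 and Jensen's inequality give $\mathbb EN_{s_i}\le n^{2^{-i}}$.

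Markov's inequality for $N_s-1$ now gives $\Pr[N_s=1]\ge2-\eta$. By Lemma 5 and convexity, we also have
$$\Pr[N_s=1]\ge\tfrac12\,\mathbb E\big[N_{s_{j-1}}^{-1/2}\big]\ge\frac1{2\eta}.\qquad∎$$

We use the following theorem of Bendele and Rautenbach [1, Theorem 1].

> Given a connected graph and a tree-decomposition of breadth $\rho$ with tree $T$, one can construct in polynomial time a spanning tree with surplus $8\rho(2\,\mathrm{pbt}(T)+1)$. Here $\mathrm{pbt}(T)$ is the largest depth of a perfect binary tree that is a topological minor of $T$.

If $T$ has at most $2^b$ leaves, then $\mathrm{pbt}(T)\le b$.

**Lemma 8.** Let $H$ be connected and have a $(1,D)$-decomposition. Let $\beta$ be a subtree of the decomposition with at most $2^b$ leaves, where $b\ge1$, and let $Y$ be the union of its bags. Then $H$ has a spanning tree $S$ such that $d_S(x,y)\le|P|+O(bD)$ for every $x$–$y$ walk $P$ that meets $Y$.

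*Proof.* Let $H'=\bigcup_{t\in\beta}H[X_t^{+D}]$. Consider a shortest path of $H$ between two vertices of $Y$. Each of its excursions outside $Y$ has both ends in one bag of $\beta$, so has length at most $D$. Hence the path lies in $H'$. In particular, $H'$ is connected.

The sets $X_t^{+D}$, $t\in\beta$, form a tree-decomposition of $H'$ of breadth at most $2D$. So $H'$ has a spanning tree with surplus $O(bD)$. Extend it to a spanning tree $S$ of $H$ by breadth-first search from $V(H')$.

Let $x',y'$ be the vertices at which $x,y$ attach to $H'$. Let $p,q$ be the first and last vertices of $P$ in $Y$. Then $d_S(x,x')\le d_H(x,p)$.

If $x\in Y$, then $x'=p$. Otherwise $x$ and $x'$ lie in the same component of $H-Y$, whose neighbours all lie in one bag $X_t$ of $\beta$. Then $p\in X_t$ and $x'\in X_t^{+D}$. In both cases $d_{H'}(x',p)\le2D$. The same holds for $y,y',q$. Therefore
$$d_S(x,y)\le d_H(x,p)+d_H(p,q)+d_H(q,y)+4D+O(bD)\le|P|+O(bD).\qquad∎$$

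**Proof of Theorem 1.** For $\mu<8$, use [1]. Otherwise take the decomposition of Lemma 4, with $D=4\rho$. Integers $b,j\ge1$ are chosen below.

*Blocks.* Let $w(t)$ be the number of nodes in the subtree rooted at $t$. A *block* is a maximal connected set of nodes on which $\lfloor\log w(t)/b\rfloor$ is constant. The blocks form a rooted tree with at most $h=1+\lfloor\log n/b\rfloor$ blocks on each root-to-leaf path. The lowest nodes of a block have disjoint subtrees, so there are fewer than $2^b$ of them. Hence a block has at most $2^b$ leaves.

For each pair $x,y$, fix a shortest path $P$. Assign the pair to the block $\beta$ that contains the highest node whose bag meets $P$. If $s$ is the root of $\beta$, then $P\subseteq V_s$.

Contracting $X_s$ in $G[V_s]$ gives a connected graph that inherits a $(1,D)$-decomposition. Let $S_\beta$ be the tree that Lemma 8 gives for this graph and $\beta$.

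*A trial.* The blocks are the tasks. Delete from $T$ all proper descendants of the roots of the attempted blocks, and let $G'$ be induced by the remaining bags. For these roots $s$, the sets $V_s\setminus X_s$ are disjoint from each other and from $G'$.

Apply Proposition 7 to $G'$. For each of the two forests $F$, and each attempted block $\beta$ whose root bag $X_s$ lies in one tree of $F$, add to $F$ the edges of $S_\beta$, lifted to $G$. Declare $\beta$ finished.

The result is a forest, as one sees by contracting the original trees of $F$. A path of $S_\beta$ visits the contracted vertex at most once, and that visit can be replaced by a path of length $O(jD)$ in $F$. Thus every pair assigned to $\beta$ has surplus $O((b+j)D)$.

*First choice of parameters.* Take $b=\lceil8\log n/\mu\rceil$ and $j=b+3+\lceil\log\log n\rceil$. An attempt fails with probability at most $\eta-1\le2^{-b-3}$. Since $bh\ge\log n$, we have $4^h2^{-(b+3)h}\le1/(2n)$. By Lemma 6(a), $2h$ trials suffice.

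They produce $4h\le4+\mu/2\le\mu$ forests, with surplus $O(\rho(\log n/\mu+\log\log n))$. This proves the bound for $\mu\le C\log^2n$, for any constant $C$, since then $\lambda=\Omega(\log\log n)$.

*Second choice of parameters.* For $\mu>C\log^2n$, take $b=1$ and $j=\lceil\lambda\rceil+2$. Then $\eta\le(2\mu)^{1/4}\le\sqrt\mu$. By Lemma 6(b), $O(\sqrt\mu\log n)$ trials suffice. This is at most $\mu/2$ when $C$ is large. The surplus is $O(\rho\lambda)$.

Section 5 supplies the decomposition. The construction takes expected polynomial time, and we repeat it if some block is unfinished. ∎

## 4. Proof of Theorem 3

Put $L=\lceil\log\log n\rceil$. For $k\ge2$ we construct a shallow forest in which a bag usually meets a bounded number of trees. The induction removes one cell from each bag at a time.

For an integer $q\ge1$, put $\bar q=(2k+2)(L+1)q$, and define
$$g_i=4k^23^i,\qquad R_0(q)=2kD,\qquad R_i(q)=27\bar q^{\,2}R_{i-1}(\bar q).$$

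**Proposition 9.** Let $G$ be a possibly disconnected graph with at most $n$ vertices and a $(k,D)$-decomposition. Let $Z\subseteq V(G)$. Suppose every node that has a child has at most $i$ cells disjoint from $Z$.

Then $G-Z$ has a random rooted spanning forest of height at most $R_i(q)$ with the following property. For each node $t$, with probability at least $1-1/q$, the cells of $t$ at distance more than $R_i(q)$ from $Z$ together meet at most $g_i$ trees.

*Proof.* We use induction on $i$, for all $q$ simultaneously.

*Base case.* Let $i=0$. Every vertex in the bag of a node with a child is within distance $D$ of $Z$. So a cell at distance more than $D$ from $Z$ belongs to a childless node and meets no other bag.

For each childless node, take a breadth-first forest of the graph induced by these cells. It has at most $k$ trees, each of height less than $k(D+1)\le2kD$. Make all remaining vertices of $G-Z$ singleton trees.

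*Construction.* Let $i\ge1$, and write
$$R=R_{i-1}(\bar q),\qquad g=g_{i-1},\qquad \Lambda=3\bar qR.$$
Note that $R\ge D$. Add a new root with an empty bag and no cells, and choose leaders from the top down. A non-root node $t$, with nearest leader $s$ strictly above it, is a leader if every cell of $t$ disjoint from $Z$ is also disjoint from $X_s$.

Choose one uniformly random offset modulo $\bar q$. The *age* $a(s)\in\{0,\dots,\bar q-1\}$ of a leader $s$ is its generation plus this offset, modulo $\bar q$. If $a(s)=0$, put $A_s=\emptyset$. Otherwise let $A_s$ be the union of the cells of $s$ at distance more than $a(s)\Lambda$ from $Z$ in $G$.

Process each leader $s$, from the top down, as follows.

1. Choose $r_s$ uniformly from $\{1,\dots,2\bar qR\}$. Let $B_s$ consist of the vertices of $W_s\setminus Z$ that have a path of length at most $r_s$ to $A_s$ with all other vertices in $W_s\setminus Z$.
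2. If $B_s\neq\emptyset$, extend the current forest from $A_s$ to $B_s$ by Lemma 5, with $\theta=1/(2\bar q)$.
3. Apply the induction hypothesis, with parameters $i-1$ and $\bar q$, to the graph $G_s=G[X_s\cup W_s]$, its decomposition on $\{s\}\cup\tau(s)$, and the set $Z_s=X_s\cup B_s\cup(Z\cap W_s)$. This covers the rest of $W_s\setminus Z$ with new trees.

We check the hypothesis in step 3. All cells of $s$ meet $Z_s$. Leaders in $\tau(s)$ are childless in the smaller decomposition. Every other node of $\tau(s)$ has a cell that avoids $Z$ but meets $X_s$, so it has fewer cells avoiding $Z_s$ than avoiding $Z$.

*Height.* If $t\in\tau(s)$ is a leader, then $A_t\subseteq W_s$. By induction down the leaders, the vertices of $W_s\setminus Z$ therefore have depth at most
$$R+a(s)(2\bar qR+24\bar qD)\le27\bar q^{\,2}R.$$

*One round.* Let $N_s$ be the number of trees meeting $A_s$.

**Claim.** Let $a(s)>0$ and $t\in\tau(s)$. Let $C$ be the union of the cells of $t$ at distance more than $(a(s)+1)\Lambda$ from $Z$. Condition on all choices made before $s$ is processed. With probability at least $1-(2k+1)/\bar q$, the set $C$ meets at most $N_s+g$ trees, and it meets at most $k\sqrt{N_s}+g$ trees if $t$ is a leader.

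Let $K$ be one of these cells, and put $x=d_{G_s}(K,X_s)$. Call $K$ *near* if $x\le r_s-D$, and *far* if $x>r_s+R$. At most $R+D\le2R$ values of $r_s$ make it neither. So, except with probability $k/\bar q$, each of the cells is near or far. Fix such an $r_s$.

A far cell has distance more than $R$ from $Z_s$ in $G_s$. By induction, the far cells together meet at most $g$ trees, except with probability $1/\bar q$.

Let $K$ be near and $v\in K$. A shortest path in $G_s$ from $v$ to $X_s$ has length at most $r_s$. Since $r_s+D\le\Lambda$, this path avoids $Z$ and ends in a cell of $s$ at distance more than $a(s)\Lambda$ from $Z$. Hence $K\subseteq A_s\cup B_s$. The near cells therefore meet at most $N_s$ trees in total.

If $t$ is a leader, a near cell $K$ avoids $X_s$, so $K\subseteq B_s$. If $N_s=1$, it meets one tree. If $N_s\ge2$, then Lemma 5, Markov's inequality and concavity give
$$\Pr\big[N_K>\sqrt{N_s}\,\big]\le\frac{N_s^\theta-1}{\sqrt{N_s}-1}\le2\theta=\frac1{\bar q}.$$
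A union bound proves the Claim.

*Iteration.* Fix a node $t\in\tau(s)$. Let $s_0,\dots,s_\ell=s$ be the last $L+1$ leaders on the path to $s$, or all of them if there are fewer. Except with probability $(L+1)/\bar q$, none has age zero. In that case their ages are consecutive.

Apply the Claim to each pair $(s_m,s_{m+1})$, where $C=A_{s_{m+1}}$, and then to $(s,t)$. The total failure probability is at most $(L+1)(2k+2)/\bar q=1/q$. If nothing fails, then
$$N_{s_{m+1}}\le k\sqrt{N_{s_m}}+g\le\max\big\{2k\sqrt{N_{s_m}},\ 2g\big\}.$$
Since $g\ge4k^2$, induction gives
$$N_{s_m}\le\max\{2g,\ 4k^2n^{2^{-m}}\}.$$
If $\ell=L$, this yields $N_s\le2g$. If $\ell<L$, then $s_0$ is the root and $N_{s_0}=0$, so the recurrence again yields $N_s\le2g$.

Finally, $R_i(q)\ge\bar q\Lambda\ge(a(s)+1)\Lambda$. So the cells in the statement meet at most $N_s+g\le3g=g_i$ trees. ∎

Apply Proposition 9 with $2k$ in place of $k$, with $i=2k$, $Z=\emptyset$ and $q=L$. This gives the following.

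**Corollary 10.** For fixed $k$ there is a constant $g$ such that every graph with at most $n$ vertices and a $(2k,D)$-decomposition has a random rooted spanning forest of height $DL^{O(k^2)}$ in which each given bag meets at most $g$ trees with probability at least $1-1/L$.

**Proof of Theorem 3.** Take the decomposition of Lemma 4, with $D=4\rho$. For a subtree $Q$ of $T$, let $U(Q)$ be the set of vertices that occur only in bags of $Q$. Disjoint subtrees give disjoint sets.

A *piece* is a subtree $Q$ with at most two edges of $T$ leaving it. Let $\partial Q$ be the union of the bags at the outer ends of these edges. Every neighbour of $U(Q)$ outside $U(Q)$ lies in $\partial Q$.

*A hierarchy of pieces.* Start from the piece $T$. Split each piece $Q$ in $M=L+\lceil\log(L+1)\rceil$ rounds. Each round deletes one node from every current component.

In the first $L$ rounds, delete a centroid. Afterwards each component has at most $|Q|/2^L$ nodes and at most $L+2$ leaving edges.

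In the remaining rounds, weight each node by its number of leaving edges, and delete a weighted centroid. A component with $p$ leaving edges splits into components with at most $\lfloor p/2\rfloor+1$ each. So the excess over two is at least halved in every round, and the final components are pieces. These are the children of $Q$.

The hierarchy has $h\le1+\log n/L$ levels.

For each pair $x,y$, fix a shortest path $P$. Assign it to the deepest piece $Q$ with $P\subseteq U(Q)$. Then $P$ meets the bag of a node deleted while splitting $Q$. Call $P$ *interior* if its distance from $V(G)\setminus U(Q)$ exceeds $MD$.

*Interior paths.* We make one forest for each level, each round and each index $j\le k$. Consider every component $Q'$ present at the start of that round, and the $j$-th cell $K$ of the node deleted from it. If $K\subseteq U(Q')$, include a breadth-first tree in $G[U(Q')]$ rooted at a vertex of $K$. These trees are disjoint. The number of forests is
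$$kMh=(1+o(1))k\log n.$$

Let $P$ be interior and assigned to $Q$. Choose the least $i\in\{1,\dots,M\}$ such that $P$ is within distance $(M-i)D$ of a cell $K$ of a node $t$ deleted from $Q$ in round $i$.

The union of $P$, $K$ and a shortest path between them is connected and lies within distance $(M-i+1)D$ of $P$. It therefore lies in $U(Q)$. By the minimality of $i$, it also avoids the bags deleted from $Q$ in earlier rounds. Hence it lies in $U(Q')$, where $Q'$ is the component from which $t$ was deleted. The breadth-first tree for $K$ gives surplus at most $2MD$.

*Other paths.* If $P$ is not interior, there is a path of length at most $MD$ from $P$ to $\partial Q$ with all other vertices in $U(Q)$. We treat the pieces as tasks.

In a trial, obtain $G'$ from $G$ by deleting $U(Q)$ for every attempted piece $Q$. In $T$, contract each such $Q$ to one node with bag $\partial Q$. The nodes adjacent to $Q$ were deleted while splitting its proper ancestors, so they lie in no attempted piece. We thus obtain a $(2k,D)$-decomposition of $G'$.

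Take a forest $F$ of $G'$ from Corollary 10. Declare an attempted piece $Q$ finished if $\partial Q$ meets at most $g$ trees of $F$, and number these trees.

For each $j\le g$, form a forest by extending $F$. For every newly finished $Q$, run breadth-first search into $U(Q)$ from the vertices of $\partial Q$ in its $j$-th tree, if that tree exists. The sets $U(Q)$ are disjoint from each other and from $G'$, so the result is a forest. Every non-interior path assigned to a newly finished piece has, in one of these $g$ forests, surplus at most
$$2MD+2\,\mathrm{height}(F)=DL^{O(k^2)}.$$

Lemma 6(a) applies with $\varepsilon=1/L$ and
$$f=\Big\lceil\frac{h+\log 2n}{\log L-1}\Big\rceil.$$
So this stage uses $g(h+f)=o(\log n)$ forests.

This proves the first two assertions of Theorem 3. The last follows by applying them to the decomposition computed in Lemma 11. ∎

## 5. Computing a decomposition

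**Lemma 11.** Fix $k$. Given a connected graph $G$ with $\mathrm{tb}_k(G)\le\rho$, one can find in polynomial time a tree-decomposition in which each bag is covered by $k^2$ balls of radius $2\cdot3^k\rho$.

*Proof.* We may assume that $\rho$ is known, by trying $\rho=1,2,\dots$ in turn.

A *guard* is a union of at most $k^2$ balls of radius at most $2\cdot3^k\rho$. A *territory* is a component of $G-S$ for some guard $S$, possibly empty. There are $n^{O(k^2)}$ guards and territories.

Let $\Gamma(C)$ be the set of neighbours of $C$ outside $C$. Call a territory $C$ *solvable* if there is a guard $S\supseteq\Gamma(C)$ that meets $C$ and for which all components of $G[C\setminus S]$ are solvable. These components are smaller territories, so dynamic programming decides solvability.

If $V(G)$ is solvable, the bags $\Gamma(C)\cup(S\cap C)$ arising in the recursion form the required decomposition. It remains to prove that $V(G)$ is solvable.

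*Choosing guards.* Take a decomposition witnessing $\mathrm{tb}_k(G)\le\rho$. Split each bag $X_t$ into exactly $k$ possibly empty parts, each within distance $\rho$ of a centre. Let $C_t$ be the set of centres of the nonempty parts. Put $r_i=3^{k-i+1}\rho$.

We give each node $t$ a list $(t_1,\dots,t_k)$ of its ancestors, allowing $t$ itself, such that for every $i$,
$$\text{at least $i$ parts of $X_t$ lie in }I_i:=\bigcup_{j\le i}C_{t_j}^{+r_j}.\tag{$*$}$$
The root uses itself in every position. A child $u$ of $t$ inherits the list of $t$ if $(*)$ holds for $X_u$. Otherwise, take the least $i$ for which it fails and replace $t_i,\dots,t_k$ by $u$.

Define the guard
$$S_t=\bigcup_jC_{t_j}^{+2r_j}\supseteq X_t.$$
We claim that $S_t\cap V_u\subseteq S_u$ for every child $u$ of $t$.

It suffices to consider a vertex $v\in V_u$ within distance $2r_j$ of some $c\in C_{t_j}$, where $j\ge i$ is a replaced position. Follow a shortest path from $v$ to $c$, and then at most $\rho$ edges to $X_{t_j}$. This walk meets $X_u$ at some vertex $w$.

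If $d(v,w)\le2r_i-\rho$, then $v\in C_u^{+2r_i}\subseteq S_u$.

Otherwise $j=i$ and $d(w,c)\le\rho$. The part of $X_u$ containing $w$ then lies within distance $3\rho\le r_i$ of $c$, so it lies in the old set $I_i$. Since $i$ is the first failing index, every part of $X_u$ lying in $I_i$ already lies in $I_{i-1}$, where $I_0=\emptyset$. Thus $w\in C_{t_m}^{+r_m}$ for some $m<i$. As $d(v,w)\le2r_i+\rho\le r_m$, we again have $v\in S_u$. This proves the claim.

*Solvability.* We show, from the leaves upward, that every territory $C\subseteq V_t$ with $\Gamma(C)\subseteq S_t$ is solvable.

A component $C'$ of $G[C\setminus S_t]$ is a territory that avoids $X_t$. So $C'\cup\Gamma(C')\subseteq V_u$ for some child $u$, and $\Gamma(C')\subseteq S_t\cap V_u\subseteq S_u$. By induction, $C'$ is solvable. If $S_t$ misses $C$, then $C=C'$. Otherwise $S_t$ witnesses that $C$ is solvable.

At the root, this shows that $V(G)$ is solvable. ∎

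## 6. Lower bounds

### Many trees

**Lemma 12.** For integers $\mu\ge1$ and $c\ge3$, there is a connected graph with tree-breadth at most $2$ and at most $(2\mu)^{3(4c)^c}$ vertices in which every $(\mu,r)$-system has $r\ge c-2$.

*Proof.* *A hypergraph.* For $p\ge2\mu$ there is a $p$-uniform hypergraph with $N=p^{4c}$ vertices, $\mu N$ hyperedges, and no Berge cycle of length at most $c+1$.

To see this, add hyperedges greedily while keeping all degrees at most $2\mu p$. While there are fewer than $\mu N$ hyperedges, more than $N/2$ vertices have degree below $2\mu p$. A ball of radius $c$ contains at most $(2\mu p^2)^c\le p^{3c}$ vertices. Since $N/2\ge p^{3c+1}$, we can choose $p$ of these vertices at pairwise distance more than $c$ as the next hyperedge.

In this hypergraph, any two vertices of a hyperedge $e$ are at distance more than $c$ once $e$ is removed.

*The graph.* Put $p_0=2\mu$ and $p_{i+1}=p_i^{4c}$. We define graphs $H_i$ with $p_i$ *terminals*. The graph $H_0$ consists of $p_0$ isolated terminals.

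The terminals of $H_{i+1}$ are the vertices of the hypergraph above with $p=p_i$. For each hyperedge $e$, add a *branch* consisting of:

- a clique on $e$;
- a new copy of $H_i$;
- a perfect matching between $e$ and the terminals of that copy.

Distinct branches are edge-disjoint and meet only in terminals of $H_{i+1}$. Obtain $G$ from $H_c$ by adding an apex adjacent to all its terminals. Then $G$ is connected. By induction $|V(H_i)|\le p_i^2$, so $|V(G)|\le p_c^3$.

Take a root bag consisting of the apex and its neighbours. For every branch at every level, take a bag consisting of $e$ and the terminals matched to $e$. Arranged according to the recursion, these bags form a tree-decomposition of breadth at most $2$.

*A bad pair.* Fix $\mu$ spanning trees of $G$, and consider any copy of $H_{i+1}$. Say that a tree *uses* $e$ if it contains a path within the branch of $e$ that joins two distinct vertices of $e$.

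For one tree, choose one such path for each hyperedge it uses. These paths are edge-disjoint and lie in a tree, so their pairs of ends form a forest on the terminals. Each tree therefore uses fewer than $p_{i+1}$ hyperedges. There are $\mu p_{i+1}$ hyperedges, so some hyperedge is used by none of the trees.

Starting from $H_c$, repeatedly descend into the branch of an unused hyperedge. This gives nested copies $H^{(c)}\supset\dots\supset H^{(0)}$. Let $x,y$ be distinct vertices of $H^{(0)}$. Then $d_G(x,y)=3$.

Let $P$ be the $x$–$y$ path in any of the trees. We show that $|P|>c$. This is clear if $P$ contains the apex. Otherwise choose the least $i$ with $P\subseteq H^{(i)}$; then $i\ge1$. Let $e$ be the hyperedge chosen in $H^{(i)}$.

The path first leaves $H^{(i-1)}$ and last re-enters it through different matching edges. So it contains a subpath between two distinct vertices of $e$. Split this subpath at the terminals of $H^{(i)}$. Each segment lies in one branch. None lies in the branch of $e$, because $e$ is unused. The segments thus give a walk in the hypergraph that joins two distinct vertices of $e$ and avoids the hyperedge $e$. Hence $|P|>c$. ∎

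### Few trees

We use the graphs of Corneil, Dragan, Köhler and Xiang [2]. Their argument needs recursion depth exponential in $\mu$. The potential function below reduces the depth to linear.

Fix $\ell\ge1$. Let $G_{0,\ell}$ be a single root vertex. To form $G_{h,\ell}$, take a new root $s$, paths $sa_1\dots a_\ell$ and $sb_1\dots b_\ell$, and all edges $a_ib_i$. Identify $a=a_\ell$ and $b=b_\ell$ with the roots of two copies of $G_{h-1,\ell}$.

This graph has at most $\ell2^{h+1}$ vertices. Its triangles and 4-cycles are the bags of a tree-decomposition of breadth at most $2$.

**Lemma 13.** If $G_{h,\ell}$ has a $(\mu,r)$-system with $r\le2\ell-2$, then $\mu(r+1)\ge h$.

*Proof.* For the trees $S_i$ of the system, put $e_i(u,v)=d_{S_i}(u,v)-d_G(u,v)$. These quantities are nonnegative and add across cut vertices. Define
$$\Phi(u,v)=\sum_i\min\{r+1,\ e_i(u,v)\}\le\mu(r+1).$$
We show by induction on $h$ that some vertex $x$ has $\Phi(x,s)\ge h$. The case $h=0$ is trivial.

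The system restricts to a system of each of the two copies. So they contain vertices $x$ and $y$ with $\Phi(x,a)\ge h-1$ and $\Phi(y,b)\ge h-1$. For some $i$,
$$e_i(x,a)+e_i(a,b)+e_i(b,y)=e_i(x,y)\le r.$$

If $e_i(a,s)=e_i(b,s)=0$, then $S_i$ contains both paths from $s$, as they are the unique shortest paths. This gives $e_i(a,b)=2\ell-1>r$, a contradiction.

So, by symmetry, $e_i(a,s)\ge1$. Since $e_i(x,a)\le r$, it follows that $\Phi(x,s)\ge\Phi(x,a)+1\ge h$. ∎

**Proof of Theorem 2.** We first use graphs with at most $n^{1/4}$ vertices.

In Lemma 12, take the largest $c$ with $12(4c)^c\log2\mu\le\log n$. If $\gamma$ is small enough, then $c\ge3$. Moreover $c=\Theta(\lambda/\log\lambda)$. So this graph requires surplus $\Omega(\lambda/\log\lambda)$, and at least $1$.

In Lemma 13, take $\ell=h=\lfloor(\log n)/5\rfloor$. This graph requires surplus at least $h/\mu-1$.

One of the two graphs therefore requires surplus $\Omega(\log n/\mu+\lambda/\log\lambda)$.

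Replace each of its edges by a path of length $\sigma=\lfloor\rho/2\rfloor$. The new graph has at most $\sigma\sqrt n\le n$ vertices. Keeping the old bags, and adding a leaf bag for each new path, shows that its tree-breadth is at most $2\sigma\le\rho$.

In any spanning tree of the subdivision, the paths that are fully present form a spanning tree of the original graph. Distances between original vertices are multiplied by $\sigma$. Hence a $(\mu,r)$-system of the subdivision gives a $(\mu,\lfloor r/\sigma\rfloor)$-system of the original graph, and the bound follows. ∎

**The number of trees in Theorem 3.** Subdivide $G_{h,1}$ with $\sigma=r+1$. Every block of the resulting graph is a cycle, so $\mathrm{tb}_2\le1$. The graph has $n=O((r+1)2^h)$ vertices. By Lemma 13 and the scaling argument above, surplus $r$ requires at least $h\ge\log(n/(r+1))-O(1)$ trees. Thus, for $k\ge2$, $\Omega(\log n)$ trees are necessary even for surplus $\sqrt n$.
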